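\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,total={6.5in,9.5in}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pto}{\xrightarrow{\mathbb{P}}}
\newcommand{\dto}{\xrightarrow{\mathcal{L}}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\oP}{o_{\mathbb{P}}}
\newcommand{\CM}{\mathrm{CM}_n(\boldsymbol{d})}
\newcommand{\C}{\mathscr{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

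\title{A short proof of the critical scaling limit\\ for the configuration model with finite third moment degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dhara, van der Hofstad, van Leeuwaarden and Sen proved that, under a finite third
moment condition, the component sizes of the critical configuration model, divided by
$n^{2/3}$, converge in $\ell^2$ to the excursion lengths of a Brownian motion with
parabolic drift. We give a short, self-contained proof under the same assumptions. The
graph is explored by independent draws of half-edges, so Donsker's theorem applies
directly and the parabola comes from repeated draws. The squared $\ell^2$ distance
between component sizes and excursion lengths is then bounded by the area of the set of
pairs of times on which ``same component'' and ``same excursion'' disagree. This
reduces the theorem to a statement about two fixed times and one path count. The same
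construction gives the joint convergence with the surplus edges.
\end{abstract}

\section{Introduction}

At the point where a giant component emerges, the largest components of many random
graphs on $n$ vertices have size of order $n^{2/3}$. Aldous~\cite{A97} found their
joint limit law for the Erd\H{o}s--R\'enyi graph: it is the law of the excursion
lengths of a Brownian motion with parabolic drift. For the configuration model, the
standard model of a random multigraph with prescribed degrees, the same limit was
established by Dhara, van der Hofstad, van Leeuwaarden and Sen~\cite{DHLS17}, assuming
only convergence of the degree distribution and its third moment, together with the
natural criticality and non-degeneracy conditions.

Their proof follows the scheme of \cite{A97} and has four stages. A martingale
functional central limit theorem, fed by laws of large numbers for the size-biased
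order of the vertices, gives the limit of an exploration walk. Convergence of paths is
turned into convergence of the point process of excursions. Large components are shown
to be found early. Finally, the theory of size-biased point processes gives tightness
in $\ell^2$.

\subsubsection*{Our contribution}
We prove the main theorem of \cite{DHLS17}, at full strength, by a shorter route. An
exploration driven by i.i.d.\ draws replaces the first stage by Donsker's theorem and
a birthday estimate. One deterministic inequality, Lemma~\ref{lem:HW}, replaces the
second and fourth stages. The third stage remains, as a path count that we carry out in
full. No result on random graphs, size-biased orderings or convergence of excursions is
quoted. A separate final subsection recovers the joint limit with the surplus edges, in
the strong topology used in \cite{DHLS17}. The percolation results of that paper are
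not treated here.

\section{Definitions and notation}\label{sec:notation}

The symbols $\pto$, $\dto$, $\OP$ and $\oP$ have their usual meaning, and ``whp''
means with probability tending to one. Lebesgue measure on the line or the plane is
denoted by $\Leb$. Processes converge in the Skorokhod $J_1$ topology. Our limits are
continuous, so this amounts to uniform convergence on compact sets.

Let $\ell^2_\downarrow$ be the set of non-negative, non-increasing, square-summable
sequences, with the $\ell^2$ distance. Finite sequences are padded with zeros. As in
\cite{BBW14}, let $\mathbb{U}^0_\downarrow$ consist of the sequences
$(x_j,y_j)_{j\ge1}$ with $\mathbf{x}\in\ell^2_\downarrow$, $y_j\in\{0,1,\dots\}$ and
$\sum_jx_jy_j<\infty$, in which $y_j=0$ if $x_j=0$ and ties among the $x_j$ are listed
by decreasing $y_j$. Its metric is
$\|\mathbf{x}-\mathbf{x}'\|_2+\sum_j|x_jy_j-x_j'y_j'|$.

For a standard Brownian motion $B$ and constants $\mu,\eta>0$ and $\lambda\in\R$, put
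\begin{equation}\label{eq:BM}
B^\lambda(t)=\frac{\sqrt\eta}{\mu}B(t)+\lambda t-\frac{\eta t^2}{2\mu^3},\qquad
M(t)=-\min_{s\le t}B^\lambda(s),\qquad W=B^\lambda+M .
\end{equation}
The \emph{excursions} are the connected components of $\{t:W(t)>0\}$. They are bounded
open intervals, because $M(t)\to\infty$. Let $\mathcal{P}$ be an independent Poisson
process of intensity $1/\mu$ on $[0,\infty)^2$. A \emph{mark} is the first coordinate
of a point $(t,y)\in\mathcal{P}$ with $y<W(t)$, so that, given $W$, marks arrive at
rate $W(t)/\mu$. An excursion $\gamma$ has length $|\gamma|$ and contains $N(\gamma)$
marks.

\begin{remark}\label{rem:BM}
We use two facts about $B^\lambda$. By the Cameron--Martin theorem, its law on a bounded
interval is equivalent to that of a multiple of $B$, so it suffices to check them
for $B$.
\begin{enumerate}[(a)]
\item \emph{For fixed $0<s<t$, almost surely either $W>0$ on $[s,t]$ or $M(t)>M(s)$.}
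Indeed, $\min_{[s,t]}B-B(s)$ has no atoms and is independent of the path up to time
$s$. So the minima over $[s,t]$ and $[0,s]$ differ almost surely, and the two
alternatives correspond to the two possible strict inequalities.
\item \emph{Almost surely there are infinitely many excursions, and their lengths are
distinct.} For $B$, the lengths are the jumps of the subordinator of first passage
times, whose L\'evy measure is infinite and has no atoms.
\end{enumerate}
Theorem~\ref{thm:main} needs only (a).
\end{remark}

\begin{remark}\label{rem:donsker}
We use Donsker's theorem in its form for triangular arrays \cite{P56}; see also
\cite[Theorem~18.2]{Bil99}. Let $m=m(n)\to\infty$. For each $n$, let
$(\xi_{n,k})_{k\ge1}$ be i.i.d.\ and centred, with variance tending to
$\theta\in(0,\infty)$, and bounded in absolute value by a constant that is
$o(\sqrt m)$. Then $(m^{-1/2}\sum_{k\le tm}\xi_{n,k})_{t\ge0}\dto\sqrt\theta B$.
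\end{remark}

\section{Main results}

Let $\boldsymbol{d}=(d_i)_{i\in[n]}$ be non-negative integers, depending on $n$, with
even sum $\ell_n$. The configuration model $\CM$ is the multigraph obtained by giving
$d_i$ half-edges to vertex $i$ and pairing all half-edges by a uniform perfect
matching. Write $D_n$ for the degree of a uniform vertex. The hypotheses are those of
\cite{DHLS17}.

\begin{assumption}\label{ass}
There are a random variable $D$ and a number $\lambda\in\R$ such that
\begin{enumerate}[(i)]
\item $D_n\dto D$;
\item $\E[D_n^3]\to\E[D^3]<\infty$;
\item $\nu_n:=\ell_n^{-1}\sum_id_i(d_i-1)=1+\lambda n^{-1/3}+o(n^{-1/3})$;
\item $\PR(D=1)>0$.
\end{enumerate}
\end{assumption}

Put $\sigma_r=\E[D^r]$, and take $\mu=\sigma_1$ and $\eta=\sigma_3\mu-\sigma_2^2$ in
\eqref{eq:BM}. List the excursions as $\gamma_1,\gamma_2,\dots$ by decreasing length.
A component $\C$ with $|\C|$ vertices and $e$ edges has surplus $\SP(\C)=e-|\C|+1$.
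List the components of $\CM$ as $\C_{(1)},\C_{(2)},\dots$ by decreasing size, breaking
ties by decreasing surplus.

\begin{theorem}[{\cite[Theorem~1]{DHLS17}}]\label{thm:main}
If Assumption~\ref{ass} holds, then
\[
\big(n^{-2/3}|\C_{(j)}|\big)_{j\ge1}\dto\big(|\gamma_j|\big)_{j\ge1}
\qquad\text{in }\ell^2_\downarrow .
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~2]{DHLS17}}]\label{thm:surplus}
If Assumption~\ref{ass} holds, then
\[
\big(n^{-2/3}|\C_{(j)}|,\SP(\C_{(j)})\big)_{j\ge1}\dto
\big(|\gamma_j|,N(\gamma_j)\big)_{j\ge1}\qquad\text{in }\mathbb{U}^0_\downarrow .
\]
\end{theorem}

\begin{remark}
The limits are known to lie in these spaces \cite{A97,BBW14}. We do not assume this,
since it comes out of the proofs.
\end{remark}

\section{Discussion}

\subsection{Literature overview}

\noindent\textbf{Earlier proofs.}
Before \cite{DHLS17}, the limit was obtained by Nachmias and Peres~\cite{NP10} for
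percolation on random regular graphs, by Riordan~\cite{R12} for bounded degrees, and by
Joseph~\cite{Jo14} for i.i.d.\ degrees. For i.i.d.\ degrees, Conchon-Kerjan and
Goldschmidt~\cite{CG23} later handled the size-biased order by a change of measure. The
heavy-tailed sequels \cite{DHLS20,DHL21} keep the division into convergence of finitely
many excursions and a separate tightness proof. Sun~\cite{S26} and Hu and
Sun~\cite{HS26} have recently taken an enumerative route for Erd\H{o}s--R\'enyi and
inhomogeneous random graphs.

\medskip\noindent\textbf{Exploration and path counting.}
The walk that adds $d_i-2$ for each new vertex and ignores cycles appears in
\cite{Jo14,DHLS17}. Drawing half-edges with replacement is a standard way to couple
local neighbourhoods with a branching process; see, for example, \cite{BHH17}. Related
devices are the exponential clocks of \cite{JL09}, the Poissonization in \cite{Jo14}
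and the thinning in \cite{BHL10}. Here the draws generate the whole graph, and the
repeats are kept because they supply the drift. The path count in
Lemma~\ref{lem:late} is a variant of that of Janson~\cite[Lemmas~5.1 and~5.2]{J10}.
The idea of applying it to the unexplored graph is taken from \cite{DHLS17}.

\medskip\noindent\textbf{Comparing partitions.}
Lemma~\ref{lem:HW} is a special case of the Hoffman--Wielandt inequality \cite{HW53},
in its form for kernels, and our proof is the usual one. For nested partitions it
corresponds to \cite[Lemma~17]{A97}. Recovering block sizes from sampled points goes
back to Kingman~\cite{K78}, and pairs on which two coupled graphs disagree are counted
in \cite{BBN24}. We have not seen the inequality used to pass from an exploration walk
to its excursion lengths, and this use is the main simplification offered here.

\subsection{Proof ideas}
Give each vertex the time slot, of length $n^{-2/3}$, in which it is first drawn. A
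component then becomes a subset of the line whose measure is its rescaled size. Let
$K_n$ be the set of pairs of times in a common component, and $K$ the set of pairs in a
common excursion. The rescaled sizes and the excursion lengths are the eigenvalues of
the kernels $\mathbf{1}_{K_n}$ and $\mathbf{1}_K$, so their squared $\ell^2$ distance
is at most $\Leb(K_n\triangle K)$. By Fubini's theorem, this area can be controlled on a
bounded square one pair of times at a time. We therefore never have to locate the
endpoints of an excursion or to treat small excursions separately. Outside a large
square, the area is small because the unexplored graph is subcritical.

\subsection{Open problems}
Lemma~\ref{lem:HW} is quantitative. It would be interesting to combine it with a strong
approximation of the walk and obtain a rate of convergence in Theorem~\ref{thm:main}
under higher moment assumptions. One may also ask how far it shortens the heavy-tailed
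arguments of \cite{DHLS20}.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:surplus}}

Throughout, $m=n^{2/3}$, and a step index such as $tm$ is rounded down. By
Assumption~\ref{ass}(i) and~(ii), $D_n^3$ is uniformly integrable. Hence
$\E[D_n^r]\to\sigma_r$ for $r\le3$, and $d_{\max}:=\max_id_i=o(n^{1/3})$. By (iii),
$\sigma_2=2\mu$. Therefore
\begin{equation}\label{eq:theta}
\theta:=\frac{\eta}{\mu^2}=\frac{\E[D(D-2)^2]}{\mu}=\frac{\E[D^2(D-2)]}{\mu},
\qquad B^\lambda(t)=\sqrt\theta B(t)+\lambda t-\frac{\theta t^2}{2\mu},
\end{equation}
and $\theta>0$ by (iv).

\subsection{The exploration process}

Let $h_1,h_2,\dots$ be independent uniform draws from all $\ell_n$ half-edges, and let
$\F_k=\sigma(h_1,\dots,h_k)$. Let $v_k$ be the vertex of $h_k$, and put
$V_k=\{v_1,\dots,v_k\}$. Call $v_k$ \emph{new} if $v_k\notin V_{k-1}$. After step $k$,
a half-edge is \emph{active} if it is unpaired and its vertex lies in $V_k$.

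\begin{algo}\label{algo}
Fix an order on the half-edges, and start with all of them unpaired. At the start of
step $k\ge1$, let $a$ be the first active half-edge, if there is one.
\begin{itemize}
\item \emph{Root step.} If $v_k$ is new and no half-edge is active, then $v_k$ starts a
component, and no pair is formed.
\item \emph{Tree step.} If $v_k$ is new and $a$ exists, pair $a$ with $h_k$.
\item \emph{Surplus step.} If $h_k$ is already active and $h_k\ne a$, pair $a$ with $h_k$.
\end{itemize}
In all other cases nothing happens.
\end{algo}

Thus $a$ waits for the first draw of an unpaired half-edge other than itself, and that
draw is uniform among such half-edges. So the algorithm almost surely completes a copy
of $\CM$. Moreover, given $\F_k$, the half-edges still unpaired are matched uniformly.
The new vertices from one root step up to, but excluding, the next form a component,
whose surplus is the number of surplus steps in between. Only the vertices of degree
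zero are never drawn.

Let $A_k$ be the number of active half-edges after step $k$. Let $R_k$ and $N_k$ count
the root steps and the surplus steps up to step $k$, and put
$X_k=\sum_{i\in V_k}(d_i-2)$. The three kinds of step change $A$ by $d_{v_k}$,
$d_{v_k}-2$ and $-2$, respectively. Hence
\begin{equation}\label{eq:Z}
Z_k:=A_k-2R_k=X_k-2N_k .
\end{equation}
For $k\ge1$, let $r$ be the last root step up to step $k$. Then $A_{r-1}=0$, so
$Z_{r-1}=-2R_k+2$. Also $Z_j\ge-2R_k$ for all $j\le k$. It follows that
\begin{equation}\label{eq:reflect}
0\le 2R_k+\min_{j\le k}Z_j\le2
\qquad\text{and}\qquad
A_k=Z_k-Z_{r-1}+2\le X_k-X_{r-1}+2 .
\end{equation}

\subsection{Convergence of the exploration process}

\begin{proposition}\label{prop:walk}
As $n\to\infty$, $\big(n^{-1/3}A_{tm},\,2n^{-1/3}R_{tm}\big)_{t\ge0}\dto(W,M)$.
\end{proposition}

We compare $X$ with a random walk $S$, and keep track of one auxiliary sum $G$:
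\[
S_k=\sum_{j\le k}(d_{v_j}-2),\qquad G_k=\sum_{i\in V_k}d_i(d_i-2).
\]

\begin{lemma}[Repeated draws]\label{lem:repeat}
For every $T>0$,
\[
\max_{k\le Tm}\E|G_k-\theta k|=o(m)
\qquad\text{and}\qquad
\max_{k\le Tm}\Big|S_k-X_k-\frac{\theta k^2}{2\mu n}\Big|=\oP(n^{1/3}).
\]
\end{lemma}

\begin{proof}
Let $\chi_j$ be the indicator that $v_j$ is not new. Since
$\PR(i\in V_{j-1})\le jd_i/\ell_n$,
\begin{equation}\label{eq:birthday}
\E\sum_{j\le Tm}d_{v_j}^2\chi_j\le\frac{(Tm)^2}{\ell_n^2}\sum_id_i^4
=O(n^{1/3}d_{\max})=o(m).
\end{equation}
The i.i.d.\ variables $d_{v_j}(d_{v_j}-2)$ have mean $\theta+o(1)$ by
\eqref{eq:theta}, and variance at most $\sum_id_i^5/\ell_n=O(d_{\max}^2)=o(m)$. So the
sum of the first $k$ of them is within $o(m)$ of $\theta k$ in $L^1$, uniformly for
$k\le Tm$. That sum differs from $G_k$ by at most the sum in \eqref{eq:birthday},
because $|d-2|\le d$ for $d\ge1$. This proves the first claim.

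Next, $S_k-X_k=\sum_{j\le k}(d_{v_j}-2)\chi_j$, and the $j$th term has conditional mean
$G_{j-1}/\ell_n$ given $\F_{j-1}$. Thus $S_k-X_k-\sum_{j\le k}G_{j-1}/\ell_n$ is a
martingale. By \eqref{eq:birthday} its second moment at step $Tm$ is $o(m)$, so by
Doob's inequality it is $\oP(n^{1/3})$ uniformly for $k\le Tm$. By the first claim,
replacing each $G_{j-1}$ by $\theta(j-1)$ costs $\oP(m^2/\ell_n)=\oP(n^{1/3})$, again
uniformly. Since $\ell_n\sim\mu n$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:walk}]
The steps of $S$ are i.i.d., with mean $\nu_n-1=(\lambda+o(1))n^{-1/3}$, variance
$\theta+o(1)$ and size at most $d_{\max}=o(\sqrt m)$. By Remark~\ref{rem:donsker},
$n^{-1/3}S_{tm}$ converges to $\sqrt\theta B(t)+\lambda t$ as a process. By
Lemma~\ref{lem:repeat}, $n^{-1/3}X_{tm}$ then converges to $B^\lambda$.

In particular, $\max_{k\le Tm}A_k=\OP(n^{1/3})$ by \eqref{eq:reflect}. Given
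$\F_{k-1}$, step $k$ is a surplus step with probability at most $A_{k-1}/\ell_n$. For
any constant $H$, the expected number of surplus steps $k\le Tm$ with
$A_{k-1}\le Hn^{1/3}$ is therefore at most $THn/\ell_n=O(1)$. Hence
\begin{equation}\label{eq:N}
N_{Tm}=\OP(1).
\end{equation}
So, by \eqref{eq:Z}, uniformly for $t\le T$,
\begin{equation}\label{eq:ZS}
n^{-1/3}Z_{tm}=n^{-1/3}S_{tm}-\frac{\theta t^2}{2\mu}+\oP(1),
\end{equation}
and this process converges to $B^\lambda$. By \eqref{eq:reflect}, $2R_k$ is within $2$
of $-\min_{j\le k}Z_j$, and $A_k=Z_k+2R_k$. The continuous mapping theorem completes
the proof.
\end{proof}

\subsection{Components that are discovered late}

Let $\mathfrak{L}_T$ be the set of components that contain no vertex of $V_{Tm}$. It
includes the vertices of degree zero.

\begin{lemma}\label{lem:late}
For every $\eps>0$,
\[
\lim_{T\to\infty}\limsup_{n\to\infty}
\PR\Big(\sum_{\C\in\mathfrak{L}_T}|\C|^2>\eps m^2\Big)=0 .
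\]
\end{lemma}

\begin{proof}
Let $L$ be the number of unpaired half-edges after step $Tm$, and put
$Q=\sum_{i\notin V_{Tm}}d_i(d_i-1)$. Since $L\ge\sum_{i\notin V_{Tm}}d_i$,
Lemma~\ref{lem:repeat} gives
\[
L-Q\ge G_{Tm}-\ell_n(\nu_n-1)=(\theta T-\lambda\mu+\oP(1))m .
\]
So for large fixed $T$, whp $L-5-Q\ge\theta Tm/2$. Condition on $\F_{Tm}$, and suppose
that this holds. With $\rho=Q/(L-5)$, we have
\begin{equation}\label{eq:rho}
\frac1{1-\rho}\le\frac{2\ell_n}{\theta Tm},\qquad\qquad
\frac{Q-2j}{L-c-2j}\le\rho\quad\text{for }c\le5,\ 0\le j\le Q/2 .
\end{equation}

Count the oriented paths that avoid $V_{Tm}$ and have $r\ge0$ interior vertices. The
first and last half-edges can be chosen in at most $L^2$ ways. Each interior vertex
requires an ordered pair of its half-edges. Once $j$ interior vertices have been
chosen, at most $Q-2j$ such pairs remain, since each chosen vertex accounts for at
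least two. In particular, $r\le Q/2$. The $r+1$ prescribed edges are all present with
probability $\prod_{j=0}^r(L-1-2j)^{-1}$. So the expected number of these paths is at
most
\[
\frac{L^2}{L-1}\prod_{j=0}^{r-1}\frac{Q-2j}{L-3-2j}\le2\ell_n\rho^r .
\]
Every ordered pair of distinct vertices in a component of $\mathfrak{L}_T$ is joined by
such a path. Thus
\[
\E\Big[\sum_{\C\in\mathfrak{L}_T}|\C|^2\Bigm|\F_{Tm}\Big]
\le n+\frac{2\ell_n}{1-\rho}\le\Big(\frac{4\mu^2}{\theta T}+o(1)\Big)m^2,
\]
and Markov's inequality applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}[Hoffman--Wielandt inequality for partitions]\label{lem:HW}
Let $(I_i)_{i\ge1}$ and $(I'_j)_{j\ge1}$ each be a sequence of disjoint measurable
subsets of $\R$, with sequences of measures
$\mathbf{x},\mathbf{x}'\in\ell^2_\downarrow$. Put $K=\bigcup_iI_i\times I_i$ and
$K'=\bigcup_jI'_j\times I'_j$. Then
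\[
\|\mathbf{x}-\mathbf{x}'\|_2^2\le\Leb(K\triangle K').
\]
\end{lemma}

\begin{proof}
We have $\Leb(K\triangle K')=\|\mathbf{x}\|_2^2+\|\mathbf{x}'\|_2^2-2\Leb(K\cap K')$,
so it suffices to show that $\Leb(K\cap K')\le\sum_ix_ix_i'$. Put
$p_{ij}=\Leb(I_i\cap I'_j)^2/(x_ix'_j)$, with $0/0=0$. Since
$p_{ij}\le\Leb(I_i\cap I'_j)/x_i$, each row sum is at most $1$, and by symmetry so is
each column sum. Hence $\sum_{i\le a,\,j\le b}p_{ij}\le\min(a,b)$. With
$\delta_a=x_a-x_{a+1}\ge0$ and $\delta'_b=x'_b-x'_{b+1}\ge0$, we get
\[
\Leb(K\cap K')=\sum_{i,j}x_ix'_jp_{ij}
=\sum_{a,b}\delta_a\delta'_b\sum_{i\le a,\,j\le b}p_{ij}
\le\sum_{a,b}\delta_a\delta'_b\min(a,b)=\sum_ix_ix'_i .\qedhere
\]
\end{proof}

Let $\tau_i$ be the step at which vertex $i$ is first drawn, and put $\tau_i=-i$ if
$d_i=0$. These integers are distinct. Define
\[
I_\C=\bigcup_{i\in\C}\Big[\frac{\tau_i}m,\frac{\tau_i+1}m\Big),\qquad
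K_n=\bigcup_{\C}I_\C\times I_\C,\qquad K=\bigcup_\gamma\gamma\times\gamma,
\]
where the last two unions run over all components and all excursions. The sets $I_\C$
are disjoint, and $\Leb(I_\C)=|\C|/m$.

By Skorokhod's representation theorem, the explorations and $B^\lambda$ can be coupled
so that the convergence in Proposition~\ref{prop:walk} holds almost surely, uniformly
on compact sets. (Couple the processes $(A,R)$ first, and then sample the draws from
their conditional law.)

\begin{proposition}\label{prop:kernel}
In any such coupling, $\Leb(K)<\infty$ almost surely and $\Leb(K_n\triangle K)\pto0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\sum_\gamma|\gamma|^2=\Leb(K)<\infty$, the excursion lengths can be ordered as
an element of $\ell^2_\downarrow$. Lemma~\ref{lem:HW} and
Proposition~\ref{prop:kernel} give
\begin{equation}\label{eq:l2}
\sum_{j\ge1}\big(n^{-2/3}|\C_{(j)}|-|\gamma_j|\big)^2\le\Leb(K_n\triangle K)\pto0 .
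\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
\emph{Two fixed times.} Fix $0<s<t$. The vertex $v_j$ fails to be new with probability
at most $j\sum_id_i^2/\ell_n^2=O(j/n)$, so whp both $v_{sm}$ and $v_{tm}$ are new. In
that case, $(s,t)\in K_n$ if and only if $R_{sm}=R_{tm}$. By Remark~\ref{rem:BM}(a),
almost surely one of the following holds.
\begin{itemize}
\item $W>0$ on $[s,t]$. Then $(s,t)\in K$. For large $n$, $A$ is positive from step
$sm$ to step $tm$, so no root step intervenes and $R_{sm}=R_{tm}$.
\item $M(t)>M(s)$. Then $(s,t)\notin K$, and $R_{tm}>R_{sm}$ for large $n$.
\end{itemize}
Thus $\PR((s,t)\in K_n\triangle K)\to0$. By symmetry, Fubini's theorem and bounded
convergence,
\begin{equation}\label{eq:local}
\E\Leb\big((K_n\triangle K)\cap[0,T]^2\big)\to0\qquad\text{for every }T>0 .
\end{equation}

\emph{Outside a large square.} Since $M(t)\to\infty$, Proposition~\ref{prop:walk}
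shows that, for every $T$,
\begin{equation}\label{eq:finish}
\lim_{T'\to\infty}\liminf_{n\to\infty}\PR(R_{T'm}>R_{Tm})=1 .
\end{equation}
If $R_{T'm}>R_{Tm}$, then every component $\C\notin\mathfrak{L}_T$ is finished before
step $T'm$, so $I_\C\subset[0,T']$. In that case
$\Leb(K_n\setminus[0,T']^2)\le m^{-2}\sum_{\C\in\mathfrak{L}_T}|\C|^2$. Given $\eps>0$,
we can therefore choose $T$ by Lemma~\ref{lem:late}, and then $T'$ by
\eqref{eq:finish}, so that
\[
\limsup_{n\to\infty}\PR\big(\Leb(K_n\setminus[0,T']^2)>\eps\big)\le\eps .
\]
By \eqref{eq:local}, the same bound holds with $K\cap[0,T'']^2$ in place of $K_n$, for
every $T''$. Letting $T''\to\infty$, it holds for $K$. Together with \eqref{eq:local},
this gives $\PR(\Leb(K)=\infty)\le\eps$ and
$\limsup_n\PR(\Leb(K_n\triangle K)>3\eps)\le2\eps$. As $\eps$ is arbitrary, both claims
follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:surplus}}

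Two further lemmas are needed, one for the largest components and one for the late ones.

\begin{lemma}\label{lem:marks}
The explorations and $(B^\lambda,\mathcal{P})$ can be coupled so that \eqref{eq:l2}
holds and, for each fixed $j$, whp $\SP(\C_{(j)})=N(\gamma_j)$.
\end{lemma}

\begin{lemma}\label{lem:latesurplus}
For every $\eps>0$,
\[
\lim_{T\to\infty}\limsup_{n\to\infty}
\PR\Big(\sum_{\C\in\mathfrak{L}_T}|\C|\SP(\C)>\eps m\Big)=0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:surplus}]
Use the coupling of Lemma~\ref{lem:marks}, and write $x_j^n=|\C_{(j)}|/m$ and
$y_j^n=\SP(\C_{(j)})$. If $R_{T'm}>R_{Tm}$, then for every $J$,
\[
\sum_{j>J}x_j^ny_j^n\le x_J^nN_{T'm}+\frac1m\sum_{\C\in\mathfrak{L}_T}|\C|\SP(\C).
\]
Given $\eps>0$, choose $T$ by Lemma~\ref{lem:latesurplus} and $T'$ by
\eqref{eq:finish}. Recall that $N_{T'm}=\OP(1)$, that $x_J^n\pto|\gamma_J|$, and that
$|\gamma_J|\to0$ as $J\to\infty$. So we can choose $J$ with
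$\limsup_n\PR(\sum_{j>J}x_j^ny_j^n>\eps)\le\eps$. Each term $x_j^ny_j^n$ converges in
probability to $|\gamma_j|N(\gamma_j)$. The same bound therefore holds for every finite
part of $\sum_{j>J}|\gamma_j|N(\gamma_j)$, and hence for the whole sum. It follows that
$\sum_j|\gamma_j|N(\gamma_j)<\infty$ almost surely, and that
$\sum_j\big|x_j^ny_j^n-|\gamma_j|N(\gamma_j)\big|\pto0$. With \eqref{eq:l2}, this is
convergence in $\mathbb{U}^0_\downarrow$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:marks}]
\emph{Surplus steps converge to marks.} We generate the draws in a way that separates
the surplus steps from the walk. Let $(h'_k)$ be i.i.d.\ uniform half-edges, and let
$(U_k)$ be an independent i.i.d.\ sequence, uniform on $(0,1)$. Let $\mathcal{H}_k$ be
the set of half-edges whose draw would make step $k$ a surplus step, so that
$|\mathcal{H}_k|=(A_{k-1}-1)_+$. If $\ell_nU_k<|\mathcal{H}_k|$, choose $h_k$ uniformly
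in $\mathcal{H}_k$. Otherwise put $h_k=h'_k$, unless $h'_k\in\mathcal{H}_k$, in which
case choose $h_k$ uniformly outside $\mathcal{H}_k$.

Given the past, $h_k$ is uniform, and $h_k\neq h'_k$ with probability at most
$2A_{k-1}/\ell_n$. As in \eqref{eq:N}, the two sequences differ $\OP(1)$ times up to
step $Tm$. Each difference changes the walk by at most $d_{\max}=o(n^{1/3})$. So
\eqref{eq:ZS} remains true with $S$ built from $(h'_k)$, and that walk is independent of
\[
\mathcal{P}_n=\big\{(k/m,\;n^{-1/3}\ell_nU_k):k\ge1\big\}.
\]
The Poisson limit theorem gives $\mathcal{P}_n\dto\mathcal{P}$ in the vague topology on
$[0,\infty)^2$, since $mn^{1/3}/\ell_n\to1/\mu$. This convergence thus holds jointly
with that of Proposition~\ref{prop:walk}, with $\mathcal{P}$ independent of
$B^\lambda$. Choose a coupling in which both hold almost surely. Then
Proposition~\ref{prop:kernel} and \eqref{eq:l2} apply.

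Step $k$ is a surplus step exactly when the $k$th point of $\mathcal{P}_n$ lies below
height $n^{-1/3}(A_{k-1}-1)_+$, and these heights converge to $W$ uniformly on compact
sets. Almost surely $\mathcal{P}$ has no point on the graph of $W$ or at an integer
time. So for every integer $T$ and all large $n$, the times $k/m\le T$ of the surplus
steps are in bijection with the marks in $[0,T]$, and converge to them.

\emph{Matching components with excursions.} It suffices to argue along a subsequence on
which $\Leb(K_n\triangle K)\to0$ almost surely. Fix $j$. By Fubini's theorem, there is
$s=s(n)\in\gamma_j$ at which the section of $K_n\triangle K$ has measure at most
$\Leb(K_n\triangle K)/|\gamma_j|$. The section of $K$ at $s$ is $\gamma_j$, and that of
$K_n$ is empty or equal to some $I_\C$. Hence there are components $\C=\C(n)$ with
$\Leb(I_\C\triangle\gamma_j)\to0$. The excursion lengths are distinct by
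Remark~\ref{rem:BM}(b), so \eqref{eq:l2} forces $\C=\C_{(j)}$ for large $n$.

Define the \emph{span} of the $r$th explored component to be $\{t:R_{tm}=r\}$. Spans
are disjoint intervals, and the span of $\C$ contains $I_\C$. So, for each $j$, the span
of $\C_{(j)}$ eventually contains any given compact subset of $\gamma_j$. It also stays
bounded as $n\to\infty$, because $M(t)\to\infty$. Every mark lies in some open
excursion $\gamma_i$, and the surplus time converging to it eventually lies in the span
of $\C_{(i)}$. A bounded interval contains only finitely many marks. Hence, for large
$n$, the span of $\C_{(j)}$ contains exactly $N(\gamma_j)$ surplus times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:latesurplus}]
A \emph{lollipop} from $u_0$ is a path $u_0,\dots,u_r$, with $r\ge0$, together with one
further edge from $u_r$ to some $u_q$, $0\le q\le r$. This edge may be a loop or
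parallel to an edge of the path. Fix a vertex $u_0\in\C$ and a spanning tree of $\C$.
Each of the $\SP(\C)$ edges outside the tree closes a cycle, which forms a lollipop
with the tree path leading to it from $u_0$. Different edges give different lollipops.
So $\sum_{\C\in\mathfrak{L}_T}|\C|\SP(\C)$ is at most the number of lollipops, from all
starting vertices, that avoid $V_{Tm}$.

Condition as in the proof of Lemma~\ref{lem:late}, and count in the same way, using
\eqref{eq:rho}. A lollipop has $r+1$ edges. If $q=0$, each of its $r+1$ vertices uses
two half-edges, and the expected number is at most $\rho^{r+1}$. For each of the $r$
values $q\ge1$, the vertex $u_0$ uses one half-edge, $u_q$ uses three, and the other
$r-1$ vertices use two each. The expected number is then at most
\[
\frac{L\sum_id_i^3}{(L-1)(L-3)}\prod_{j=0}^{r-2}\frac{Q-2j}{L-5-2j}\le C\rho^{r-1}
\]
for large $n$, where $C$ does not depend on $T$, because $L\ge\ell_n-2Tm$. Summing over
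$q$ and $r$, the conditional expectation of the number of lollipops is at most
$(1+C)(1-\rho)^{-2}$. By \eqref{eq:rho}, this is at most a constant times $m/T^2$.
Markov's inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{A97} D.~Aldous. Brownian excursions, critical random graphs and the
multiplicative coalescent. \emph{Ann. Probab.} 25 (1997), 812--854.

\bibitem{BBW14} S.~Bhamidi, A.~Budhiraja and X.~Wang. The augmented multiplicative
coalescent, bounded size rules and critical dynamics of random graphs. \emph{Probab.
Theory Related Fields} 160 (2014), 733--796.

\bibitem{BHH17} S.~Bhamidi, R.~van der Hofstad and G.~Hooghiemstra. Universality for
first passage percolation on sparse random graphs. \emph{Ann. Probab.} 45 (2017),
2568--2630.

\bibitem{BHL10} S.~Bhamidi, R.~van der Hofstad and J.~S.~H.~van Leeuwaarden. Scaling
limits for critical inhomogeneous random graphs with finite third moments.
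\emph{Electron. J. Probab.} 15 (2010), 1682--1702.

\bibitem{Bil99} P.~Billingsley. \emph{Convergence of Probability Measures}, 2nd ed.
Wiley, 1999.

\bibitem{BBN24} A.~Blanc-Renaudie, N.~Broutin and A.~Nachmias. The scaling limit of
critical hypercube percolation. arXiv:2401.16365.

\bibitem{CG23} G.~Conchon-Kerjan and C.~Goldschmidt. The stable graph: the metric space
scaling limit of a critical random graph with i.i.d.\ power-law degrees.
arXiv:2002.04954.

\bibitem{DHL21} S.~Dhara, R.~van der Hofstad and J.~S.~H.~van Leeuwaarden. Critical
percolation on scale-free random graphs: new universality class for the configuration
model. arXiv:1909.05590.

\bibitem{DHLS17} S.~Dhara, R.~van der Hofstad, J.~S.~H.~van Leeuwaarden and S.~Sen.
Critical window for the configuration model: finite third moment degrees.
\emph{Electron. J. Probab.} 22 (2017), paper 16. Theorem numbers refer to
arXiv:1605.02868.

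\bibitem{DHLS20} S.~Dhara, R.~van der Hofstad, J.~S.~H.~van Leeuwaarden and S.~Sen.
Heavy-tailed configuration models at criticality. arXiv:1612.00650.

\bibitem{HW53} A.~J.~Hoffman and H.~W.~Wielandt. The variation of the spectrum of a
normal matrix. \emph{Duke Math. J.} 20 (1953), 37--39.

\bibitem{HS26} W.~Hu and W.~Sun. Perron--Wright asymptotics and critical component
processes for inhomogeneous random graphs. arXiv:2610.23003.

\bibitem{J10} S.~Janson. Susceptibility of random graphs with given vertex degrees.
\emph{J. Comb.} 1 (2010), 357--387. arXiv:0911.2636.

\bibitem{JL09} S.~Janson and M.~J.~Luczak. A new approach to the giant component
problem. \emph{Random Structures Algorithms} 34 (2009), 197--216.

\bibitem{Jo14} A.~Joseph. The component sizes of a critical random graph with given
degree sequence. \emph{Ann. Appl. Probab.} 24 (2014), 2560--2594.

\bibitem{K78} J.~F.~C.~Kingman. The representation of partition structures.
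\emph{J. London Math. Soc.} (2) 18 (1978), 374--380.

\bibitem{NP10} A.~Nachmias and Y.~Peres. Critical percolation on random regular graphs.
\emph{Random Structures Algorithms} 36 (2010), 111--148.

\bibitem{P56} Yu.~V.~Prokhorov. Convergence of random processes and limit theorems in
probability theory. \emph{Theory Probab. Appl.} 1 (1956), 157--214.

\bibitem{R12} O.~Riordan. The phase transition in the configuration model.
\emph{Combin. Probab. Comput.} 21 (2012), 265--299.

\bibitem{S26} W.~Sun. Uniform high order factorial moment bounds for the critical
Erd\H{o}s--R\'enyi component process. arXiv:2608.04799.

\end{thebibliography}
\end{document}
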